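\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.19in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PDiff}{PDiff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Euler classes in infinite genus without homological stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

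\begin{abstract}
We give an elementary proof of the theorem of Bustamante, Jim\'enez Rolland and Morales that the Euler classes at the marked points of an infinite-genus surface are algebraically independent over $\Q$. The classes are detected on explicit bundles, and Harer stability is replaced by a fixed-point-free map supplied by a single handle. As an application, we lower the genus bound in their non-lifting theorem from $13$ to $2$.
\end{abstract}
\maketitle

\section{Introduction}
Characteristic classes of smooth bundles with fiber a surface $S$ are cohomology classes of classifying spaces of diffeomorphism groups of $S$. The most direct way to see that such a class is nonzero is to exhibit a bundle on which it does not vanish. This paper does so for every nonzero polynomial in the Euler classes of a surface of infinite genus.

Let $S$ be a connected oriented smooth surface without boundary, with distinct marked points $p_1,\ldots,p_k$. Write $\PDiff^k(S)$ for the group of orientation-preserving diffeomorphisms fixing each $p_i$. Differentiation at $p_i$ gives a map
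\[
B\PDiff^k(S)\longrightarrow B\GL_2^+(\R),
\]
and the \emph{Euler class} $e_i\in H^2(B\PDiff^k(S);\Q)$ is the pullback of the universal Euler class. We give a new proof of the following result of Bustamante, Jim\'enez Rolland and Morales \cite[Theorem A]{BJM}.

\begin{theoremalpha}\label{thm:A}
If $S$ has infinite genus, then for every $k\geq 1$ the natural ring homomorphism
\[
\Q[e_1,\ldots,e_k]\longrightarrow H^*(B\PDiff^k(S);\Q)
\]
is injective.
\end{theoremalpha}

The proof uses covering spaces, basic differential topology, Poincar\'e duality and the K\"unneth formula. It uses no theorem about mapping class groups or moduli spaces.

For $k=1$, write $\Diff_\ast(S)=\PDiff^1(S)$ and $\Map_\ast(S)=\pi_0\Diff_\ast(S)$. The smallest bundle in our construction, combined with an argument of Bestvina, Church and Souto \cite{BCS}, has the following consequence.

\begin{theoremalpha}\label{thm:B}
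If $S$ has infinite type and genus $g\in[2,\infty]$, then no finite-index subgroup of $\Map_\ast(S)$ lifts to $\Diff_\ast(S)$.
\end{theoremalpha}

The case $g\geq 13$ is part of \cite[Theorem 6.1]{BJM}. Theorem \ref{thm:B} answers the question in \cite[Remark 6.2]{BJM} except in genus one.

A few remarks will place the proof of Theorem \ref{thm:A} in context.

\subsection{Finite-type surfaces}
The proof in \cite[Section 4.1]{BJM} restricts to disjoint compact subsurfaces around the marked points and applies the K\"unneth formula. We keep this short reduction. The difficulty lies in the fact to which it reduces: each power of the Euler class is rationally nonzero on some bundle of compact surfaces with a section and \emph{trivialized, nonempty boundary}. The boundary is what allows the bundle to be glued into $S$.

For this fact, \cite{BJM} follows Morita \cite[Theorem 7.5]{Morita}. That route has two parts. Iterated branched covers give examples with closed fibers, and Harer's stability theorem \cite{Harer} carries the nonvanishing over to surfaces with boundary. The second part is the deep one, as it rests on the high connectivity of complexes of arcs and curves.

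We remove the second part and reduce the first to a double cover. The idea is to induct only on bundles that contain a trivial disk subbundle. The obstacle is that the section at each new stage is a diagonal, which sweeps out the whole fiber and so runs into the old disk. If the fiber contains a trivialized handle, however, one can move a new disk around that handle so that it always avoids the diagonal (Lemma \ref{lem:diagonal}).

\subsection{Relation with other work}
Fiberwise branched covers go back to Kodaira \cite{Kodaira} and Atiyah \cite{Atiyah}, and their iteration to Miller \cite{Miller} and Morita \cite{Morita}. Lemma \ref{lem:hurwitz} is a standard computation of this kind, which we prove in full. The fixed-point-free map that we use is a retraction onto a circle followed by a rotation. For a single surface it appears in \cite[Lemma 4.1]{BCS}, where it produces sections of configuration spaces. Our contribution is to apply it fiberwise and to use the triviality of the normal bundle of the resulting section to keep a disk throughout the induction.

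The required nonvanishing also follows from the stable computations of Looijenga \cite{Looijenga} and of B\"odigheimer and Tillmann \cite{BT}; see Palmer and Wu \cite[Section 8]{PW} for an application of the latter in infinite genus. These arguments depend on Harer stability too. Aumonier \cite[Section 5]{Aumonier} has recently shortened Morita's proof of the independence of the Miller--Morita--Mumford classes, also by means of Atiyah's double cover. His result concerns closed curves, whereas the issue here is the boundary.

\subsection{Notation}
Cohomology has rational coefficients, and $\int_M$ denotes evaluation on the fundamental class of $M$. Diffeomorphism groups carry the compact-open $C^\infty$ topology. We write $S_g$ for the closed oriented surface of genus $g$, $D$ for a closed disk, and $H$ for a \emph{handle}, that is, a torus with an open disk removed.

\subsection{Organization of the paper}
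Section \ref{sec:background} recalls vertical tangent bundles and branched covers. Section \ref{sec:constructions} contains the two steps of the induction. Theorem \ref{thm:A} is deduced in Section \ref{sec:proof}, and Theorem \ref{thm:B} in Section \ref{sec:lifting}.

\section{Background}\label{sec:background}

\subsection{Surface bundles and the vertical tangent bundle}\label{sec:vertical}
By a \emph{closed bundle} we mean a smooth oriented fiber bundle $\pi:E\to B$ whose base is a closed connected oriented manifold and whose fiber is a closed connected surface. Its vertical tangent bundle is $V_E=\ker d\pi$, and $e_E\in H^2(E)$ is the Euler class of $V_E$. Sections are smooth. A \emph{constant disk} or \emph{constant handle} in $E$ is an orientation-preserving embedding over $B$ of $B\times D$ or $B\times H$, respectively.

We use two standard facts.
\begin{enumerate}
\item[(a)] The fiberwise exponential map identifies a neighborhood of a section $s$ with a disk bundle in $s^*V_E$. In particular, if $s^*V_E$ is trivial, then every neighborhood of $s(B)$ contains a constant disk.
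\item[(b)] Given finitely many pairwise disjoint sections and constant disks, there are local trivializations of $E$ in which all of them are constant. Indeed, a partition of unity gives a connection that is tangent to the sections and is the product connection on the disks, and one trivializes by parallel transport from a fixed fiber.
\end{enumerate}

\subsection{Fiberwise double covers}
The following lemma is the Riemann--Hurwitz formula in families.

\begin{lem}\label{lem:hurwitz}
Let $\pi:E\to B$ be a closed bundle with $\dim B=2n$ and with disjoint sections $s$ and $t$. Put $Z=s(B)\cup t(B)$. Suppose given a double cover of $E\setminus Z$ that is nontrivial on a small loop around each of the two punctures of a fiber. Then it extends to a branched cover $q:\wt E\to E$ such that $\pi q:\wt E\to B$ is a closed bundle, and
\[
\int_{\wt E}e_{\wt E}^{\,n+1}=2\int_E e_E^{n+1}-(2-2^{-n})\int_B\bigl((s^*e_E)^n+(t^*e_E)^n\bigr).
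\]
\end{lem}

\begin{proof}
By (a), a neighborhood of $Z$ has charts $(b,w)$, with $b$ in a ball in $B$ and $w$ in a disk in $\C$, whose transition maps are rotations $w\mapsto\lambda(b)w$. Over such a chart the cover is $(b,z)\mapsto(b,z^2)$ for $z\neq0$. We obtain $\wt E$ by adding the points $z=0$. The new transition maps multiply $z$ by a smooth square root of $\lambda(b)$. Hence $\wt E$ is a closed smooth manifold and $\pi q$ is a submersion, so it is a fiber bundle. Its fibers are connected and inherit an orientation. The submanifold $R=q^{-1}(Z)$ maps diffeomorphically onto $Z$ and has normal bundle $V_{\wt E}|_R$.

Give $V_E$ a complex structure that induces its orientation and is standard in these charts near $Z$. It lifts to a complex structure on $V_{\wt E}$. The fiberwise derivative of $q$ is then a section of the line bundle $\Hom_\C(V_{\wt E},q^*V_E)$ that is nonzero off $R$ and equals $2z$ near $R$. So, with $\alpha=q^*e_E$ and $\beta=e_{\wt E}$, the class $\alpha-\beta$ is Poincar\'e dual to $R$. Its restriction to $R$ is the normal Euler class $\beta|_R$, which gives $\beta|_R=\frac12\alpha|_R$. Therefore
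\[
\int_{\wt E}(\alpha^{n+1}-\beta^{n+1})
=\int_{\wt E}(\alpha-\beta)\sum_{j=0}^n\alpha^{n-j}\beta^j
=\sum_{j=0}^n2^{-j}\int_R\alpha^n
=(2-2^{-n})\int_Z e_E^n.
\]
Finally, $\int_{\wt E}\alpha^{n+1}=2\int_Ee_E^{n+1}$ because $q$ has degree two.
\end{proof}

\section{Two constructions of surface bundles}\label{sec:constructions}
The first construction turns a constant handle into a constant disk that avoids a section. The second turns such a disk back into a constant handle and raises the power of the Euler class by one.

\subsection{A disk that avoids the diagonal}

\begin{lem}\label{lem:diagonal}
Let $\pi:E\to B$ be a closed bundle with a constant handle. Consider the closed bundle
\[
\pr_1:E'=E\times_BE\longrightarrow E
\]
and its diagonal section $\Delta(x)=(x,x)$. Then $\Delta^*e_{E'}=e_E$, and $E'$ has a constant disk disjoint from $\Delta$.
\end{lem}

\begin{proof}
We have $V_{E'}=\pr_2^*V_E$, which gives the first claim.

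View $H$ as $S^1\times S^1$ minus a small disk away from the circle $C=S^1\times\{1\}$, and identify $C$ with the unit circle in $\C$. Modifying the first projection near the missing disk gives a smooth retraction $H\to C$ that is constant near $\partial H$. The composite $B\times H\to H\to C$ extends by this constant to a smooth map $r:E\to C$. Define
\[
f:E\longrightarrow B\times C\subset E,\qquad f(x)=(\pi(x),-r(x)).
\]
A fixed point of $f$ would have to lie in $B\times C$, where $f(b,z)=(b,-z)$. So $f$ has no fixed point, and $\tau(x)=(x,f(x))$ is a section of $E'$ disjoint from $\Delta$.

The vector field tangent to $C$ trivializes the oriented plane bundle $V_E$ over $B\times C$. Hence $\tau^*V_{E'}=f^*V_E$ is trivial. By (a), the complement of $\Delta$ contains a constant disk.
\end{proof}

\subsection{Raising the power of the Euler class}

\begin{lem}\label{lem:raise}
Let $E\to B$ be a closed bundle with $\dim B=2n\geq2$. Suppose that it has a section $s$ with $\int_B(s^*e_E)^n\neq0$ and a constant disk disjoint from $s$. Then there is a closed bundle with a constant handle whose total space $X$ has dimension $2n+2$ and satisfies $\int_Xe_X^{n+1}\neq0$.
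\end{lem}

\begin{proof}
Choose a smaller disk $D'\subset\inte D$ and a point $w\in\inte D\setminus D'$. Replace $B\times D'$ by $B\times H$, and continue to call the bundle $E$. This does not change $s^*e_E$. The section $t(b)=(b,w)$ is disjoint from $s$ and from $B\times H$, and $t^*e_E=0$.

By (b), the complement $E^\circ$ of $s$ and $t$ is a bundle over $B$. Its fiber $F^\circ$ is the fiber $F$ of $E$ with two punctures. A base point in $H$ gives a section of $E^\circ\to B$, and hence a splitting
\[
\pi_1E^\circ=\pi_1F^\circ\rtimes\pi_1B.
\]
Join the two punctures by an arc in the connected surface $F\setminus H$, and let $\phi:\pi_1F^\circ\to\Z/2$ be the mod $2$ intersection number with this arc. Since $\Hom(\pi_1F^\circ,\Z/2)$ is finite, the stabilizer of $\phi$ has finite index in $\pi_1B$. Pull everything back to the corresponding finite cover of $B$. This multiplies $\int_B(s^*e_E)^n$ by the degree of the cover, so we may assume that $\phi$ is $\pi_1B$-invariant.

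Now $\phi$ extends to a homomorphism $\pi_1E^\circ\to\Z/2$ that vanishes on $\pi_1B$. The associated double cover is nontrivial around both punctures. It is trivial over $B\times H$, because the extension vanishes on $\pi_1B\times\pi_1H$. Thus the closed bundle $\wt E$ of Lemma \ref{lem:hurwitz} has a constant handle, and
\[
2\int_Ee_E^{n+1}-\int_{\wt E}e_{\wt E}^{\,n+1}=(2-2^{-n})\int_B(s^*e_E)^n\neq0.
\]
At least one of $E$ and $\wt E$ can therefore serve as $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

\subsection{Closed surfaces}
We first alternate the two constructions.

\begin{prop}\label{prop:closed}
For every $n\geq1$ there is a closed bundle $E\to B$ with $\dim B=2n$, a section $s$, and a constant disk disjoint from $s$, such that $\int_B(s^*e_E)^n\neq0$.
\end{prop}

\begin{proof}
For $n=1$, apply Lemma \ref{lem:diagonal} to $S_2$, regarded as a bundle over a point. The resulting integral is $\chi(S_2)=-2$.

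Given an example for $n$, let $X$ be as in Lemma \ref{lem:raise}. Lemma \ref{lem:diagonal} produces a closed bundle $X'\to X$ with a section $\Delta$ and a constant disk disjoint from it, and
\[
\int_X(\Delta^*e_{X'})^{n+1}=\int_Xe_X^{n+1}\neq0.
\]
This is an example for $n+1$.
\end{proof}

\subsection{Infinite-genus surfaces}
It remains to insert one copy of this bundle around each marked point, as in \cite[Section 4.1]{BJM}. We restate Theorem \ref{thm:A} in the following form.

\begin{thm}\label{thm:main}
Let $S$ have infinite genus, and let $P\in\Q[x_1,\ldots,x_k]$ be nonzero. Then there are a closed manifold $M$ and a map $\gamma:M\to B\PDiff^k(S)$ such that $\gamma^*P(e_1,\ldots,e_k)\neq0$.
\end{thm}

\begin{proof}
Choose $n\geq1$ at least as large as every exponent in $P$. Take $E\to B$ and $s$ from Proposition \ref{prop:closed}, with fiber $F$, and put $u=s^*e_E$. By (b), the structure group of $E$ reduces to the group $G$ of diffeomorphisms of $F$ that fix pointwise a disk $D$ and a point $p\notin D$, where $p$ corresponds to $s$. Let $c:B\to BG$ be the classifying map. The plane bundle over $B$ associated with the action of $G$ on $T_pF$ is $s^*V_E$, so its Euler class is $u$.

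Since $S$ has infinite genus, there are $k$ orientation-preserving embeddings of $F\setminus\inte D$ into $S$ with disjoint images. Since $S$ is connected, we can arrange by an ambient isotopy that the $i$-th embedding sends $p$ to $p_i$. Extension by the identity gives a continuous homomorphism $G^k\to\PDiff^k(S)$. Let $\gamma$ be the composite
\[
M=B^k\xrightarrow{\ c\times\cdots\times c\ }(BG)^k\longrightarrow B\PDiff^k(S).
\]
The derivative at $p_i$ of the image of $(g_1,\ldots,g_k)$ is the derivative of $g_i$ at $p$. Hence $\gamma^*e_i=\pr_i^*u$.

The classes $1,u,\ldots,u^n$ are nonzero and have distinct degrees. By the K\"unneth formula, the classes
\[
\gamma^*(e_1^{a_1}\cdots e_k^{a_k})=u^{a_1}\times\cdots\times u^{a_k},\qquad 0\leq a_1,\ldots,a_k\leq n,
\]
are linearly independent in $H^*(B^k)$. Therefore $\gamma^*P(e_1,\ldots,e_k)\neq0$.
\end{proof}

\begin{rmk}
Each step of the induction changes the genus of the fiber from $g$ to $g+1$ or $2g+2$. The fiber in Proposition \ref{prop:closed} thus has genus at most $2^{n+1}-2$. This growth is harmless in infinite genus, but the method does not recover the linear range that stability gives in finite genus \cite[Theorem B]{BJM}.
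\end{rmk}

\section{The non-lifting theorem in genus at least two}\label{sec:lifting}
This section is not needed for Theorem \ref{thm:A}. It follows the argument given for closed surfaces in \cite[Section 3]{BCS}, and uses two published results.
\begin{itemize}
\item Milnor's inequality \cite{Milnor}: for $h\geq1$, the plane bundle over $S_h$ associated with a homomorphism $\pi_1S_h\to\GL_2^+(\R)$ has Euler number at most $h-1$ in absolute value.
\item Yagasaki's theorem \cite[Theorem 1.1]{Yagasaki}: if $S$ has infinite type, then the identity component of $\Diff_\ast(S)$ is contractible. Hence $B\Diff_\ast(S)$ is aspherical, with fundamental group $\Map_\ast(S)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $n=1$, the base and the fiber in Proposition \ref{prop:closed} are both $S_2$. So for $n=k=1$ the construction in the proof of Theorem \ref{thm:main} only requires $S$ to have genus at least two. It gives a map $\gamma:S_2\to B\Diff_\ast(S)$ such that $\gamma^*e_1$ is the Euler class of $TS_2$.

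Suppose that a finite-index subgroup $\Gamma\leq\Map_\ast(S)$ lifts to $\Diff_\ast(S)$. Choose a finite cover $S_h\to S_2$ such that the composite $\gamma':S_h\to B\Diff_\ast(S)$ sends $\pi_1S_h$ into $\Gamma$. Composing with the lift gives a homomorphism $\rho:\pi_1S_h\to\Diff_\ast(S)$. The maps $B\rho$ and $\gamma'$ agree on fundamental groups, so they are homotopic by asphericity. The derivative of $\rho$ at the marked point therefore defines a flat plane bundle with Euler number $\chi(S_h)=2-2h$. Since $h\geq2$, this contradicts Milnor's inequality.
\end{proof}

\end{document}
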